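# Quantum conformal blocks for numerical $h$ and the Verlinde formula

Claude

*Autonomous unpublished manuscript*

## Introduction

This paper takes up a question from [EK4]. There Etingof and Kazhdan start from the rational, trigonometric or elliptic R-matrix of $\mathfrak{sl}_N$ and define quantum conformal blocks as invariant functionals on a tensor product of Weyl modules. Their main result (Theorem 5.7) says that the quantum Sugawara operator acts on these blocks by the quantum Knizhnik–Zamolodchikov operators of [FR]. The parameter $h$ is formal, and they ask what the analogue is for numerical $h$.

Our first goal is to answer this question. In Theorem 3.3 we obtain the quantum KZ equations from conformal blocks for numerical $h$ and any complex level. The theorem covers all finite-dimensional modules over the Yangian of any simple Lie algebra, quantum loop algebras with $|q|\ne1$, and any meromorphic R-matrix with crossing symmetry, including the three in [EK4]. The main change is that the formal neighborhood of a marked point is replaced by its orbit under a group of shifts. We also dispense with unitarity, which the meromorphic R-matrices of the Yangian do not satisfy.

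Our second goal is to treat integrable modules, which are central to the classical theory [TUY] but do not occur in [EK4]. For any Yangian and any positive integer level $K$, we place a quantum integrable module at infinity. We show that the resulting blocks form a subbundle preserved by the quantum KZ connection, with rank given by the Verlinde formula (Theorem 5.2). For Kirillov–Reshetikhin modules of level at most $K$, the dimension is the Verlinde number at *every* configuration of suitably ordered points, even if some of them coincide (Theorem 5.3). An example shows that the ordering is needed.

The coinvariant construction was also found by Enriquez and Felder [EF] for $\mathfrak{sl}_2$. It was extended to include a vacuum module at infinity in [EK5], and to cotangent Lie algebras by Abedin and Niu [AN]. These papers have formal $h$. For evaluation modules of $\mathfrak{gl}_N$, Mukhin and Varchenko [MV] defined our subbundle by explicit equations, proved its invariance, and expected that it arises from coinvariants; Corollary 4.5 establishes this in our setting. Its rank was computed in [RTVZ] for vector representations at level 1. That paper also contains the specialization argument bounding the generic rank from above. We know of no earlier proof of the opposite bound in general.

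Chapters 2 and 3 follow the plan of [EK4], with the factored algebras of [EK3] and Drinfeld's element [Dr2]. Besides standard facts, we use the meromorphic R-matrices of [GTW, KS, EM], the irreducibility criterion of [GW], and Teleman's vanishing theorem [Te].

The Verlinde formula is proved here for Yangians only. For modules with widely spread Drinfeld roots we prove it under condition (5.2), and we do not know whether irreducibility of the tensor product is enough.

## 1. The algebra $F$

### 1.1. Spectral R-matrices

We work over $\mathbb C$, use Sweedler's notation without summation signs, and write $\sigma$ for the flip.

Let $F$ be a Hopf algebra with invertible antipode. Suppose that a countable subgroup $\Lambda\subset\mathbb C$ acts on $F$ by Hopf automorphisms $\tau_a$, and that for some $\nu\in\Lambda$
$$S^{-2}=\tau_\nu.\tag{1.1}$$
We fix $k\in\Lambda$, called the level, and put $\kappa=k+\nu$.

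For a right comodule $X$, let $X(a)$ be the same space with coaction $x\mapsto x_0\otimes\tau_a(x_1)$. If $\dim X<\infty$, let $T_X\in\operatorname{End}X\otimes F$ be the matrix of the coaction, and let ${}^*X$ be the dual comodule with matrix $S^{-1}(T_X)^t$. The canonical maps $X\otimes{}^*X\to\mathbb C$ and $\mathbb C\to{}^*X\otimes X$ are morphisms, and ${}^{**}X=X(\nu)$.

**Definition.** Let $\Xi\subset\mathbb C$ be a countable union of $\Lambda$-cosets. A *spectral R-matrix* is a family of invertible operators $R_{XY}(s)$ on $X\otimes Y$, for finite-dimensional comodules $X,Y$ and $s\notin\Xi$, which is functorial in $X,Y$ and satisfies
$$R_{X\otimes X',Y}(s)=R_{XY}(s)R_{X'Y}(s),\qquad R_{X,Y\otimes Y'}(s)=R_{XY'}(s)R_{XY}(s),\tag{1.2}$$
$$R_{X(a),Y(b)}(s)=R_{XY}(s+a-b),\tag{1.3}$$
$$R_{XY}(s)R_{XZ}(s+t)R_{YZ}(t)=R_{YZ}(t)R_{XZ}(s+t)R_{XY}(s)\tag{1.4}$$
whenever the terms are defined.

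By functoriality, $R$ extends to all comodules. Applying (1.2) to the canonical maps above, we get
$$(R_{{}^*X,Y}(s)^{-1})^{t_1}=R_{XY}(s),\qquad (R_{YX}(s)^{-1})^{t_2}=R_{Y,{}^*X}(s).\tag{1.5}$$

We give three examples. In each, $k\in\mathbb C$ is arbitrary and $\Lambda=\mathbb Zk+\mathbb Z\nu$.

### 1.2. Yangians

Let $\mathfrak g$ be a simple Lie algebra with highest root $\theta$, dual Coxeter number $h^\vee$, and invariant form such that $(\theta,\theta)=2$. Let $x_b,x^b$ be dual bases of $\mathfrak g$; we sum over repeated $b$. For $h\in\mathbb C^\times$, the Yangian $\mathcal Y$ ([Dr1], [CP, Ch. 12]) is generated by $\mathfrak g$ and elements $J(x)$, linear in $x\in\mathfrak g$, with $[x,J(y)]=J([x,y])$. The elements of $\mathfrak g$ are primitive and fixed by the shifts $\tau_a$, and
$$\begin{gathered}\Delta J(x)=J(x)\otimes1+1\otimes J(x)+\tfrac h2[x,x_b]\otimes x^b,\\ SJ(x)=-J(x)+\tfrac12hh^\vee x,\qquad \tau_aJ(x)=J(x)+ax.\end{gathered}\tag{1.6}$$
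So (1.1) holds with $\nu=h^\vee h$. Writing $k=Kh$, we have $\kappa=(K+h^\vee)h$.

By [GTW], for finite-dimensional modules $X,Y$ there is a generically invertible meromorphic function $R_{XY}(s)=\mathcal R^\uparrow_{XY}(s)$. It is functorial, satisfies (1.2) and (1.3), and $\sigma R_{XY}(s):X(s)\otimes Y\to Y\otimes X(s)$ is an intertwiner. These properties imply (1.4).

Fix finite-dimensional modules $V^1,\dots,V^n$. In the finite dual $\mathcal Y^\circ$, let $F$ be the subalgebra generated by the matrix coefficients of $V^i(a)$ and ${}^*V^i(a)$, $a\in\Lambda$. It is a Hopf subalgebra. Its finite-dimensional comodules are the subquotients of direct sums of tensor products of these modules.

Let $P$ be the set of poles of all $R_{V^iV^j}^{\pm1}$, and put $\Xi=P+\Lambda$. By (1.5) for $X$ and for ${}^*X$, regularity of $R^{\pm1}$ outside $\Xi$ passes to duals in either argument. It also passes to shifts by $\Lambda$, tensor products and subquotients. So $R$ is a spectral R-matrix for $F$.

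### 1.3. Quantum loop algebras

Let $q=e^{\nu/2}$, $|q|\neq1$. Choose Chevalley generators of $U_q(L\mathfrak g)$ with $S^2(e_i)=q^{-2d_i}e_i$, and put $\tau_s(e_i)=e^{d_is}e_i$, $\tau_s(f_i)=e^{-d_is}f_i$. Then (1.1) holds. Up to conjugation by the Cartan torus, $\tau_s$ is a loop rotation. On $X(s)\otimes Y$, for finite-dimensional modules of type 1, the universal R-matrix converges in a half-plane and extends meromorphically in $s$ [KS, EM]. We define $F$ and $\Xi$ as in Section 1.2.

### 1.4. R-matrices with crossing symmetry

Let $E=\mathbb C^N$, and let $R(u)\in\operatorname{End}(E\otimes E)$ be a generically invertible solution of the Yang–Baxter equation, meromorphic on $\mathbb C$. Put $\Theta(A)=(A^{-1})^{t_1}$, and suppose that
$$\Theta^2R(u)=g(u)R(u-\nu)\tag{1.7}$$
with $\nu\neq0$ and $g$ a nonzero meromorphic function. By [EK4, (1.3)], the inverses of the three R-matrices considered there satisfy (1.7) with $\nu=Nh$, at each $h\ne0$ where that identity is nondegenerate. Since $u$ lives on the universal cover, torsion values of $h$ are allowed.

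The equation $f(u-\nu)=g(u)f(u)$ has a nonzero meromorphic solution [Pr]. Replacing $R$ by $fR$, we assume $g=1$. Let $\Xi=P+\Lambda$, where $P$ is the set of poles of $R^{\pm1}$.

Let $\tilde F$ be generated by the entries of matrices $T(a)^{\pm1}$, $a\in\Lambda$, with the relations that $(T(a)^{-1})^t$ and $T(a-\nu)^t$ are inverse to each other. It is a Hopf algebra in which $T(a)$ is the matrix of a comodule $E(a)$, and $S^2T(a)=T(a-\nu)$. Put $\tau_bT(a)=T(a+b)$.

**Proposition 1.1.** *$\tilde F$ has a spectral R-matrix with $R_{E(a),E(b)}(s)=R(s+a-b)$.*

*Proof.* Fix $s\notin\Xi$. By (1.7), $T(a)\mapsto R(s+a-b)$ is a representation $\pi_b$ of $\tilde F$, and $\pi_b\circ S^{-2}=\pi_{b-\nu}$. Hence the matrices of coefficients of the $\pi_b$ satisfy the defining relations of $\tilde F$ in $(\tilde F^\circ)^{op}$. This gives a Hopf homomorphism $\tilde F\to(\tilde F^\circ)^{op}$, that is, a pairing $B_s$ on $\tilde F$. The operators $R_{XY}(s)=B_s(T_X,T_Y)$ are functorial and invertible and satisfy (1.2). Identity (1.3) holds because it holds on generators.

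With two of the three comodules fixed, (1.4) says that a fixed operator intertwines two representations of $\tilde F$ or $\tilde F^{op}$. For the middle argument these are $T_Y\mapsto R_{YZ}R_{XY}^{-1}$ and $T_Y\mapsto R_{XY}^{-1}R_{YZ}$. So it suffices to check (1.4) on the $E(a)$, where it is the Yang–Baxter equation. $\square$

Let $F$ be the quotient of $\tilde F$ by the largest Hopf ideal lying in the left and right kernels of all $B_s$. The shifts and the R-matrix descend to $F$. By the Yang–Baxter equation, $T(a)$ and $T(b)$ satisfy the RTT relation in $F$ whenever $R$ is regular at $a-b$. This is our counterpart of the algebra $F_0(R)$ of [EK4].

## 2. The algebra $F_{\mathbf z}$ and its dimodules

### 2.1. Dimodules

Let $A$ be a Hopf algebra with invertible antipode and a Hopf automorphism $\tau_k$.

**Definition.** A *dimodule of level $k$* is a left module and right comodule $M$ over $A$ such that
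$$(tm)_0\otimes(tm)_1=t_2m_0\otimes t_3\,m_1\,\tau_kS^{-1}(t_1),\qquad t\in A,\ m\in M.\tag{2.1}$$

These are twisted Yetter–Drinfeld modules in the sense of [PS]. The twist takes the place of the central extension in [EK4].

Let $L_X\in\operatorname{End}(X\otimes M)$ be the image of $T_X$. An action of $A$ is the same as a functorial family $L_X$ with $L_{X\otimes Y}=L_XL_Y$ and $L_{\mathbb C}=1$. Condition (2.1) says that
$$\sigma L_X:X\otimes M\to M\otimes X(k)\tag{2.2}$$
is a morphism of comodules.

For a comodule $V$, the *Weyl dimodule* $\hat V$ is the free module $A\otimes V$, with the coaction extended from $V$ by (2.1). The functor $V\mapsto\hat V$ is left adjoint to the forgetful functor from dimodules to comodules.

### 2.2. The definition of $F_{\mathbf z}$

Call $\mathbf z\in\mathbb C^n$ *admissible* if $z_j-z_i\notin\Xi$ for all $i<j$. The set $\Sigma_n$ of admissible points is the complement of countably many hyperplanes and is stable under $\Lambda^n$.

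Let $\mathbf z\in\Sigma_n$. For $F^{\otimes n}$-comodules $X=X_1\boxtimes\dots\boxtimes X_n$ and $Y=Y_1\boxtimes\dots\boxtimes Y_n$, define
$$G_{XY}:X_1\otimes\dots\otimes X_n\otimes Y_1\otimes\dots\otimes Y_n\to X_1\otimes Y_1\otimes\dots\otimes X_n\otimes Y_n$$
by moving each $Y_i$ past $X_n,\dots,X_{i+1}$ with the maps $\sigma R_{X_jY_i}(z_j-z_i)$. This map is functorial in all $2n$ factors. So it comes from a linear form on $F^{\otimes2n}$ and is defined for all $F^{\otimes n}$-comodules.

**Proposition 2.1.** *$G$ is a tensor structure on the forgetful functor from $F^{\otimes n}$-comodules to vector spaces. It is invariant under the diagonal shift $\tau_k$.*

*Proof.* Expand $G_{X\otimes Y,Z}(G_{XY}\otimes1)$ and $G_{X,Y\otimes Z}(1\otimes G_{YZ})$ by (1.2). The results correspond to two reduced words for one permutation of $3n$ factors. In each crossing, a factor with smaller index moves to the left past one with larger index. So every braid move between the two words involves three distinct indices and holds by (1.4). The invariance follows from (1.3). $\square$

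Let $F_{\mathbf z}$ be the Hopf algebra of this fiber functor, that is, the twist of $F^{\otimes n}$ by the 2-cocycle $G$ [Do]. It has the same coalgebra, and $G$ makes the identity on comodules a tensor equivalence commuting with $\tau_k$. It is the ordered product of $n$ copies of $F$, whose matrices satisfy
$$R_{XY}(z_j-z_i)\,T^j_XT^i_Y=T^i_YT^j_X\,R_{XY}(z_j-z_i),\qquad i<j.$$

### 2.3. Global dimodules and quantum conformal blocks

Description (2.2) uses only the tensor category of comodules and the shift. So the equivalence above extends to dimodules: it replaces $\sigma L_X$ by $G_{M,X(k)}^{-1}\circ\sigma L_X\circ G_{XM}$.

Let $M_1,\dots,M_n$ be $F$-dimodules of level $k$. Then $M_1\boxtimes\dots\boxtimes M_n$ becomes an $F_{\mathbf z}$-dimodule $M(\mathbf z)$. The matrix $T_X^i$ acts on it by
$$L^i_X(\mathbf z)=(R_X^+)^{-1}L_X^{(i)}R_X^-,\tag{2.3}$$
where $L_X^{(i)}$ is the operator $L_X$ of $M_i$, and
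$$\begin{aligned}R_X^-&=R_{XM_{i-1}}(z_i-z_{i-1})\cdots R_{XM_1}(z_i-z_1),\\ R_X^+&=R_{M_{i+1}X}(z_{i+1}-z_i-k)\cdots R_{M_nX}(z_n-z_i-k).\end{aligned}$$

**Definition.** The space of *quantum conformal blocks* is $B(\mathbf z)=\operatorname{Hom}_{F_{\mathbf z}}(M(\mathbf z),\mathbb C)$.

**Proposition 2.2.** *Let $M_i=\hat V^i$ and $V=V^1\boxtimes\dots\boxtimes V^n$. Then $M(\mathbf z)$ is the Weyl dimodule of $V$ over $F_{\mathbf z}$. Hence restriction to $V$ is an isomorphism $B(\mathbf z)\to V^*$.*

*Proof.* The product of the $\hat V^i$ is the Weyl dimodule of $V$ over $F^{\otimes n}$. Our equivalence commutes with the forgetful functors to comodules, hence with their left adjoints. So $M(\mathbf z)$ is the free $F_{\mathbf z}$-module on $V$. $\square$

## 3. The quantum Knizhnik–Zamolodchikov connection

### 3.1. The Sugawara operator

For an $F$-dimodule $M$ of level $k$, put $Qm=S^{-1}(m_1)m_0$.

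**Proposition 3.1.** *The operator $Q$ is invertible, $Q(tm)=\tau_\kappa(t)Qm$, and $Q:M(\kappa)\to M$ is a morphism of comodules.*

*Proof.* By (2.1) and (1.1),
$$Q(tm)=\tau_kS^{-2}(t_1)S^{-1}(m_1)S^{-1}(t_3)t_2m_0=\tau_\kappa(t)Qm.$$
Next, apply (2.1) with $t=S^{-1}(m_1)$. The coaction sends $Qm$ to
$$S^{-1}(m_3)m_0\otimes S^{-1}(m_2)m_1\tau_kS^{-2}(m_4)=Qm_0\otimes\tau_\kappa(m_1).$$
Finally, put $Q'm=\tau_{-\kappa}(m_1)m_0$. By these two identities, both $QQ'm$ and $Q'Qm$ equal $m_1Qm_0=m_2S^{-1}(m_1)m_0=m$. $\square$

**Remark.** A dimodule containing a comodule $X$ therefore contains $X(l\kappa)$ for all $l\in\mathbb Z$. This is why, for numerical $h$, one must work with orbits of points.

### 3.2. The connection

Let $\mathbf e_i$ be the standard basis of $\mathbb C^n$, and let $Q_i$ be $Q$ acting in $M_i$.

**Proposition 3.2.** *For any dimodules $M_i$, the maps $f\mapsto f\circ Q_i$ are isomorphisms $B(\mathbf z)\to B(\mathbf z+\kappa\mathbf e_i)$. They form a flat difference connection on $\Sigma_n$.*

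*Proof.* By Proposition 3.1 and functoriality,
$$QL_X=L_{X(\kappa)}Q,\qquad QR_{XM}(s-\kappa)=R_{XM}(s)Q,\qquad QR_{MX}(s+\kappa)=R_{MX}(s)Q.$$
Substituting in (2.3) and using (1.3), we get
$$Q_iL^i_X(\mathbf z+\kappa\mathbf e_i)=L^i_{X(\kappa)}(\mathbf z)Q_i,\qquad Q_iL^j_X(\mathbf z+\kappa\mathbf e_i)=L^j_X(\mathbf z)Q_i\quad(j\ne i).$$
So $Q_i$ identifies the spaces of invariant functionals. The connection is flat because the $Q_i$ commute. $\square$

### 3.3. Quantum KZ equations

Let $M_i=\hat V^i$ with $\dim V^i<\infty$, and write $R_{ij}$ for $R_{V^iV^j}$ acting on $V$.

**Theorem 3.3.** *For every $\mathbf z\in\Sigma_n$ and $f\in B(\mathbf z)$, we have $(f\circ Q_i)|_V=f|_V\circ D_i(\mathbf z)$, where*
$$D_i(\mathbf z)=R_{i,i-1}(z_i-z_{i-1})\cdots R_{i1}(z_i-z_1)\,R_{ni}(z_n-z_i-\kappa)^{-1}\cdots R_{i+1,i}(z_{i+1}-z_i-\kappa)^{-1}.$$

*Proof.* Put $X=V^i$ and $Z={}^*X$, with dual bases $w_a,w^a$. For any $v^j\in V^j$, $j\ne i$, consider
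$$u=\sum_aw^a\otimes v^1\otimes\dots\otimes w_a\otimes\dots\otimes v^n\in Z\otimes V.$$
The definition of $Q$ says that $L_Z^{(i)}u=Q_iu$. On $u$, an operator in $Z$ can be replaced by its transpose in the factor $V^i$. So (1.5) and ${}^*Z=X(\nu)$ give
$$(R_Z^-)^{-1}u=R_X^-u,\qquad (R_Z^+)^{-1}u=R^+_{X(\nu)}u,$$
where on the right the role of $X$ is played by the factor $V^i$.

By (2.3), invariance of $f$ means that
$$(1\otimes f)(R_Z^+)^{-1}L_Z^{(i)}=(1\otimes f)(R_Z^-)^{-1}.$$
Apply this to $u$, noting that $R_Z^+$ commutes with $Q_i$. We obtain $fQ_iR^+_{X(\nu)}=fR_X^-$ on $V$. By (1.3), $R_X^-(R^+_{X(\nu)})^{-1}=D_i(\mathbf z)$. $\square$

Thus the flat sections of the dual bundle are the $V$-valued solutions of the quantum KZ equations
$$\Psi(\mathbf z-\kappa\mathbf e_i)=D_i(\mathbf z-\kappa\mathbf e_i)\Psi(\mathbf z).\tag{3.1}$$
If $R$ is unitary, then (3.1) is the system (5.26) of [EK4], for the R-matrix $R^{-1}$ and with their $\kappa h$ equal to our $\kappa$.

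## 4. Integrable modules at infinity

From now on we are in the setting of Section 1.2. We put $V(\mathbf z)=V^1(z_1)\otimes\dots\otimes V^n(z_n)$. The dual $U^*$ of a $\mathcal Y$-module carries the action $(yf)(u)=f(S(y)u)$.

### 4.1. Stable ideals

Define $\delta:\mathcal Y\to\mathcal Y\otimes\mathcal Y$ by $\delta(y)=\tau_k(y_1)S(y_3)\otimes y_2$. Call a left ideal $I$ *stable* if $\delta(I)\subset\mathcal Y\otimes I$. Let $U^I$ denote the subspace of a module $U$ killed by $I$.

**Proposition 4.1.** *If $I$ is stable, then $\sigma$ maps $(U\otimes X)^I$ isomorphically onto $(X(\kappa)\otimes U)^I$ for all modules $U,X$.*

*Proof.* Let $y\in I$, and write $\delta(y)=\sum a\otimes y'$ with $y'\in I$. By (1.1) and the antipode axioms,
$$\sum(1\otimes S^{-2}a)\,\Delta(y')=y_2\otimes\tau_\kappa(y_1),\qquad \sum(S^{-1}a\otimes1)\,(\tau_\kappa\otimes1)\Delta(y')=y_2\otimes y_1.$$
The first identity gives one inclusion and the second gives the other. $\square$

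**Proposition 4.2.** *Let $A\to\mathcal Y^\circ$ be a Hopf homomorphism commuting with $\tau_k$, let $W$ be a finite-dimensional $A$-comodule, and let $I$ be stable. Then restriction to $W$ identifies the $A$-invariant functionals on $\hat W$ killed by $I$ with $(W^*)^I$.*

*Proof.* The invariant functionals are $f(t\otimes w)=\varepsilon(t)f(w)$. The algebra $\mathcal Y$ acts on $\hat W$ through the coaction, and (2.1) gives
$$(yf)(t\otimes w)=\langle t,\tau_k(y_1)S(y_3)\rangle\,(y_2f)(w).$$
So $I$ kills $f$ if and only if it kills $f|_W$. $\square$

### 4.2. The singular vector

Let $K$ be a positive integer and $\lambda$ a dominant integral weight with $p=K-(\lambda,\theta)\ge0$. Let $E_\lambda$ be the irreducible $\mathfrak g$-module with highest vector $v_\lambda$, and put $\mathbb W_\lambda=\mathcal Y\otimes_{U\mathfrak g}E_\lambda$.

For $x\in U\mathfrak g$ we have $\delta(yx)=\delta(y)(1\otimes x)$. So $\delta$ induces a map $\mathbb W_\lambda\to\mathcal Y\otimes\mathbb W_\lambda$, equal to $v\mapsto1\otimes v$ on $E_\lambda$. If $\delta(m)=\sum a\otimes m'$, then
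$$\delta(ym)=\sum\tau_k(y_1)\,a\,S(y_3)\otimes y_2m'.\tag{4.1}$$
Take $y=J(x)$. The tensor $[x,x_b]\otimes x^b$ is antisymmetric, and $[x,x_b]x^b=h^\vee x$. So (1.6) gives
$$\begin{aligned}\delta(J(x)m)=\sum\Big\{&\big([J(x),a]+kxa+\tfrac h2[a,[x,x_b]]x^b\big)\otimes m'+a\otimes J(x)m'\\&+\tfrac h2\big([x,x_b]a+a[x,x_b]\big)\otimes x^bm'\Big\}.\end{aligned}\tag{4.2}$$

Let $e\in\mathfrak g$ be a highest root vector. Since $J(e)$ commutes with $\mathfrak n_+$, the vector $v_j=J(e)^jv_\lambda$ is a $\mathfrak g$-highest vector of weight $\lambda+j\theta$.

**Proposition 4.3.** *We have $\delta(v_j)=\sum_{i=0}^jc_{ji}\,e^i\otimes v_{j-i}$, where*
$$c_{ji}=h^i\binom ji\prod_{r=1}^i(p-j+r).$$
*In particular, $\delta(v_{p+1})=1\otimes v_{p+1}$.*

*Proof.* Use induction on $j$. Apply (4.2) with $x=e$, $a=e^i$ and $m'=v_{j-i}$. We have $[J(e),e^i]=0$. Since $(\operatorname{ad}e)^2x=-2(e,x)e$, we have $[e^i,[e,x_b]]x^b=-2ie^{i+1}$. For a highest vector $m'$ of weight $\mu$, only the Cartan terms of $[e,x_b]\otimes x^bm'$ survive, and they give $-(\mu,\theta)e\otimes m'$. Thus $e^i\otimes v_{j-i}$ contributes
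$$e^i\otimes v_{j-i+1}+h(p-2j+i)\,e^{i+1}\otimes v_{j-i}.$$
The stated coefficients satisfy the resulting recursion $c_{j+1,i+1}=c_{j,i+1}+h(p-2j+i)c_{ji}$, because $(i+1)\binom j{i+1}=(j-i)\binom ji$. $\square$

Put $\mathbb S=\mathcal Yv_{p+1}$ and $\mathbb H_\lambda=\mathbb W_\lambda/\mathbb S$. By (4.1), $\delta(\mathbb S)\subset\mathcal Y\otimes\mathbb S$.

### 4.3. The classical limit

Filter $\mathcal Y$ by $\deg x=0$, $\deg J(x)=1$. By the PBW theorem, $\operatorname{gr}\mathcal Y=U(\mathfrak g[t])$. Hence $\overline{\mathbb W}_\lambda=\operatorname{gr}\mathbb W_\lambda$ is the Weyl module of level $K$ over the affine algebra $\hat{\mathfrak g}$, with $xt^r$ acting as the mode $x(-r)$. Its maximal proper submodule is $U(\mathfrak g[t])\,e(-1)^{p+1}v_\lambda$, and the quotient is the irreducible integrable module $\overline{\mathbb H}_\lambda$ [Ka, Cor. 10.4].

**Proposition 4.4.** *$\operatorname{gr}\mathbb H_\lambda=\overline{\mathbb H}_\lambda$.*

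*Proof.* By (4.2) and induction on the number of factors $J(x)$, the map $m\mapsto\delta(m)-1\otimes m$ lowers the total filtration by one. Its symbol $\bar\delta$ vanishes on $E_\lambda$, and (4.2) gives
$$\bar\delta(x(-1)m)=\big(\operatorname{ad}(xt)\otimes1+1\otimes x(-1)\big)\bar\delta(m)+h\,x_b\otimes\big(K(x^b,x)+[x^b,x]\big)m.$$
These two properties determine $\bar\delta$. The commutation relations of $\hat{\mathfrak g}$ show that
$$m\mapsto h\sum_{r\ge0}x_bt^r\otimes x^b(r+1)m$$
has the same properties, so it equals $\bar\delta$.

Since $\delta(\mathbb S)\subset\mathcal Y\otimes\mathbb S$, the space $\operatorname{gr}\mathbb S$ is therefore stable under all positive modes. So it is a $\hat{\mathfrak g}$-submodule, and it contains $e(-1)^{p+1}v_\lambda$.

It remains to show that $\mathbb S\ne\mathbb W_\lambda$. By Drinfeld's classification, there is a finite-dimensional $\mathcal Y$-module with top weight $\lambda$. Its highest vector is killed by $J(e)$, since $\lambda+\theta$ is not a weight. This gives a nonzero map from $\mathbb W_\lambda$ that vanishes on $\mathbb S$. $\square$

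### 4.4. The subbundle of integrable blocks

Let $I_\lambda$ be the annihilator of $v_\lambda\in\mathbb H_\lambda$. It is stable, since $\delta(\mathbb S)\subset\mathcal Y\otimes\mathbb S$. For any $\mathbf z\in\mathbb C^n$, put
$$B_\lambda(\mathbf z)=(V(\mathbf z)^*)^{I_\lambda}=\operatorname{Hom}_{\mathcal Y}(\mathbb H_\lambda,V(\mathbf z)^*).$$
This is the space of $\mathfrak g$-highest vectors $f\in V(\mathbf z)^*$ of weight $\lambda$ with $J(e)^{p+1}f=0$. For evaluation modules of $\mathfrak{sl}_N$ these are the equations of [MV], written for the dual modules.

**Corollary 4.5.** *For $\mathbf z\in\Sigma_n$, restriction to $V$ identifies $\{f\in B(\mathbf z):I_\lambda f=0\}$ with $B_\lambda(\mathbf z)$. These subspaces are preserved by the quantum KZ connection.*

*Proof.* The maps $\sigma R$ are $\mathcal Y$-intertwiners. Hence $t^1\otimes\dots\otimes t^n\mapsto\tau_{z_1}(t^1)\cdots\tau_{z_n}(t^n)$ is a Hopf homomorphism $F_{\mathbf z}\to\mathcal Y^\circ$, and Propositions 2.2 and 4.2 apply. The resulting $\mathcal Y$-module is $M(\mathbf z)=M_1(z_1)\otimes\dots\otimes M_n(z_n)$. By Proposition 3.1, $Q_i:M(\mathbf z+\kappa\mathbf e_i)\to M(\mathbf z)$ is an isomorphism of $\mathcal Y$-modules. $\square$

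**Remark.** For arbitrary $\mathbf z$, Proposition 4.2 with $A=\mathcal Y^\circ$ identifies $B_\lambda(\mathbf z)$ with the blocks of the single Weyl dimodule $\widehat{V(\mathbf z)}$, in which the points are fused. So $B_\lambda(\mathbf z)$ is a space of conformal blocks at non-admissible points too.

## 5. The Verlinde formula

### 5.1. Generic points

Assume that each $V^i$ has *level at most $K$*, meaning that $(\mu,\theta)\le K$ for every $E_\mu\subset V^i$. Let $\mathcal N_\lambda$ be the multiplicity of $E_\lambda$ in the level $K$ fusion product of the $\mathfrak g$-modules $V^{1*},\dots,V^{n*}$. This is the number computed by the Verlinde formula.

For distinct $\zeta_1,\dots,\zeta_n\in\mathbb C$, let $U_0$ be the $\mathfrak g[t]$-module $\bigotimes V^{i*}$, where $t$ acts in the $i$-th factor by evaluation at $\zeta_i$. We use two classical facts:
$$\dim\operatorname{Hom}_{\mathfrak g[t]}(\overline{\mathbb H}_\lambda,U_0)=\mathcal N_\lambda,\qquad \operatorname{Ext}^1_{(\mathfrak g[t],\mathfrak g)}(\overline{\mathbb H}_\lambda,U_0)=0.\tag{5.1}$$
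The first is the dimension of the classical conformal blocks [TUY, Ku]. The second is dual to the case $i=1$ of Teleman's theorem, which states that $H_i(\mathfrak g[t],\mathfrak g;\overline{\mathbb H}_\lambda\otimes U_0^*)=0$ for $i>0$ ([Te]; see also [Ku, Ch. 4]).

**Proposition 5.1.** *We have $\dim B_\lambda(\mathbf z)\ge\mathcal N_\lambda$ for all $\mathbf z$, with equality on a nonempty Zariski open set.*

*Proof.* Put $\mu=\lambda+(p+1)\theta$. Let $C_\lambda,C_\mu$ be the spaces of $\mathfrak g$-highest vectors of weights $\lambda,\mu$ in $V^*$. Then $B_\lambda(\mathbf z)$ is the kernel of $J(e)^{p+1}:C_\lambda\to C_\mu$, which is polynomial in $\mathbf z$. It suffices to compute the generic rank of this map.

Choose $\zeta$ with distinct coordinates at which the rank is maximal, and put $U_\epsilon=V(\zeta/\epsilon)^*$ for $\epsilon\neq0$. The rank is maximal on $U_\epsilon$ for all small $\epsilon\ne0$. By (1.6), $\epsilon J(x)$ acts on $U_\epsilon$ as $\sum\zeta_ix^{(i)}+O(\epsilon)$. So if $y$ has filtration degree at most $s$, then $\epsilon^sy$ tends to its symbol acting on $U_0$. In particular, $\phi_\epsilon=(\epsilon J(e))^{p+1}:C_\lambda\to C_\mu$ has a limit $\phi_0$, and $\dim\ker\phi_0=\mathcal N_\lambda$ by (5.1).

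Let $d:\mathbb W_\mu\to\mathbb W_\lambda$ send $v_\mu$ to $v_{p+1}$, and let $\bar d$ be its symbol. By Proposition 4.4, $\operatorname{im}\bar d=\operatorname{gr}\mathbb S$. Induction on $s$ shows that every element of $\mathbb S$ of degree at most $s+p+1$ is the image of an element of degree at most $s$. Therefore every homogeneous element of $\ker\bar d$ is the symbol of an element of $\ker d$.

Identify $C_\mu$ with $\operatorname{Hom}_{\mathcal Y}(\mathbb W_\mu,U_\epsilon)$, and let $Z_\epsilon\subset C_\mu$ consist of the maps vanishing on $\ker d$. Define $Z_0$ in the same way from $\bar d$ and $U_0$. Clearly $\operatorname{im}\phi_\epsilon\subset Z_\epsilon$. The space $Z_0$ is cut out by finitely many homogeneous elements of $\ker\bar d$. These lift to $\ker d$, so $\dim Z_\epsilon\le\dim Z_0$ for small $\epsilon$.

The module $\overline{\mathbb W}_\lambda$ is projective relative to $\mathfrak g$. Hence $Z_0/\operatorname{im}\phi_0$ is the Ext group in (5.1), and it vanishes. For small $\epsilon\ne0$ we conclude that
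$$\operatorname{rk}\phi_0\le\operatorname{rk}\phi_\epsilon\le\dim Z_\epsilon\le\dim Z_0=\operatorname{rk}\phi_0.\qquad\square$$

### 5.2. Special points

**Theorem 5.2.** *Let $V^1,\dots,V^n$ have level at most $K$. Suppose that*
$$V^j(z_j)\otimes V^i(z_i+m\kappa)\cong V^i(z_i+m\kappa)\otimes V^j(z_j)\quad\text{for all }i<j\text{ and all integers }m\ge1.\tag{5.2}$$
*Then $\dim B_\lambda(\mathbf z)=\mathcal N_\lambda$. In particular, this holds at every point of $\Sigma_n$.*

*Proof.* For a finite-dimensional module $W$, put $b(W)=\dim(W^*)^{I_\lambda}$. Since duality reverses tensor products, Proposition 4.1 gives
$$b(W\otimes W')=b(W'\otimes W(\kappa)).$$
Apply this with $W$ the product of the first $l$ factors of $V(\mathbf z)$, where $1\le l\le n$. Then use (5.2) to move the shifted factors back to the front. We see that $\dim B_\lambda$ takes the same value at $\mathbf z$ and at $\mathbf z+\kappa(\mathbf e_1+\dots+\mathbf e_l)$.

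The new point again satisfies (5.2). So the dimension is constant on the set
$$\Big\{\mathbf z+\kappa\sum_{l=1}^nm_l(\mathbf e_1+\dots+\mathbf e_l):\ m_l\in\mathbb Z_{\ge0}\Big\}.$$
As $\kappa\ne0$, this set is Zariski dense, and Proposition 5.1 applies. For $\mathbf z\in\Sigma_n$, the isomorphisms (5.2) are given by $\sigma R$. $\square$

Call an irreducible module of level at most $K$ *narrow* if the roots $u$ of its Drinfeld polynomials satisfy
$$|\operatorname{Re}(u/h)|\le \frac K2+\frac{h^\vee-1}4.$$

**Examples.** 1. A Kirillov–Reshetikhin module of level at most $K$, for any $\mathfrak g$, is narrow after a shift. Its roots form a string of at most $K$ points, with step $h$, $h/2$ or $h/3$.

2. An evaluation module of $\mathfrak{sl}_N$ of level at most $K$ is narrow after a shift. Its roots lie in a segment parallel to $h$, of length at most $(K+N/2-2)|h|$.

**Theorem 5.3.** *Let $V^1,\dots,V^n$ be narrow. Then $\dim B_\lambda(\mathbf z)=\mathcal N_\lambda$ in each of the following cases:*

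*(i) $\operatorname{Re}(z_1/h)\ge\dots\ge\operatorname{Re}(z_n/h)$;*

*(ii) $V(\mathbf z)$ is irreducible.*

*Proof.* Let $r$ be the lacing number of $\mathfrak g$, and let $d_i\in\{1,r\}$ be the symmetrizing integers. The parameter $\hbar$ of [GW] equals $h/r$. Combining their formula for the poles with their irreducibility criterion ([GW], Sections 1.2 and 1.4), we get the following. If a product of two irreducible modules is reducible, then they have Drinfeld roots $a,b$ with
$$\pm(b-a)=\frac h{2r}(s+2d_i-d_j),\qquad d_i\le s\le rh^\vee-d_i,$$
for some $i,j$ and some integer $s$. In particular, $|(b-a)/h|<(h^\vee+1)/2$.

In case (i), let $a$ be a root of $V^j(z_j)$ and $b$ a root of $V^i(z_i+m\kappa)$, with $i<j$ and $m\geq1$. Then
$$\operatorname{Re}\frac{b-a}h\ge K+h^\vee-\Big(K+\frac{h^\vee-1}2\Big)=\frac{h^\vee+1}2.$$
So both sides of (5.2) are irreducible. They have the same Drinfeld polynomials, hence are isomorphic, and Theorem 5.2 applies.

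In case (ii), every reordering of the factors has the same dimension as $V(\mathbf z)$ and contains it as a subquotient. So it is isomorphic to $V(\mathbf z)$, and we may assume (i). $\square$

**Remark.** Some hypothesis such as (i) or (ii) is necessary. Take $\mathfrak g=\mathfrak{sl}_2$, $K=1$, $n=3$, all $V^i=\mathbb C^2$ with $J=0$, and $\lambda$ the fundamental weight. Then $\mathcal N_\lambda=1$. By (1.6), $B_\lambda(\mathbf z)$ is the space of solutions of
$$a_1+a_2+a_3=0,\qquad (z_1+h)a_1+z_2a_2+(z_3-h)a_3=0.$$
Its dimension is 2 at $\mathbf z=(z,z+h,z+2h)$, and 1 at all other points, including $z_1=z_2=z_3$.
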